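\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bA}{{\mathfrak A}}
\newcommand{\bB}{{\mathfrak B}}
\newcommand{\bC}{{\mathfrak C}}
\newcommand{\bH}{{\mathfrak H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Feas}{Feas}
\DeclareMathOperator{\OIT}{OIT}

\title{A Short Proof of the Resilience Dichotomy\\ for Digraph Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bodirsky and Semani\v{s}inov\'a: for every union $\mu$ of conjunctive digraph queries, deciding whether $\mu$ can be made false by deleting at most $u$ edges of a directed multigraph is in P or NP-complete. We also prove the full algebraic form of their theorem: the valued dual $\Delta_\mu$ of a union of connected queries either has a canonical pseudo cyclic fractional polymorphism or pp-constructs 1-in-3-SAT, and never both. Hardness comes from two small gadgets, a strip of five triangles and a tree with two deletable edges. The complexity dichotomy needs only the NP-hardness of vertex cover, and the two algebraic cases are separated by a count in the Fano plane.
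\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a union $\mu$ of conjunctive queries. The \emph{resilience problem} for $\mu$, introduced in~\cite{FGIM15}, asks whether $\mu$ can be made false in a given database by deleting at most a given number of tuples. We use bag semantics throughout, so tuples have multiplicities and every deleted copy is counted.

Each of these problems is conjectured to be in P or NP-complete. This is known for self-join-free conjunctive queries~\cite{MG23} and for unions of incidence-acyclic ones~\cite{BSL24}. The latter result, by Bodirsky, Semani\v{s}inov\'a, and Lutz, comes from a translation of resilience into valued constraint satisfaction. Using the same translation, Bodirsky and Semani\v{s}inov\'a settled the case of a single binary relation symbol $R$. Sentences with a constant truth value are trivial and are excluded from now on. The remaining easy queries are
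\[
\mu_\ell := \exists x\; R(x,x),\qquad
\mu_c := \exists x,y\;\big(R(x,y)\wedge R(y,x)\big),\qquad
\mu_e := \exists x,y\; R(x,y).
\]

\begin{theorem}[\cite{BS26}]\label{thm:informal}
Let $\mu$ be a union of conjunctive queries over $\{R\}$. Its resilience problem is in P if $\mu$ is equivalent to $\mu_\ell$, $\mu_c$, or $\mu_e$, and is NP-complete otherwise.
\end{theorem}

The main theorem of~\cite{BS26} says more. It explains hardness by a pp-construction and tractability by a fractional polymorphism, and it shows, without assuming P $\neq$ NP, that the two cases are disjoint. We reprove all of this (Theorem~\ref{thm:main}).

The proof in~\cite{BS26} is the only earlier one that we know of. Most of it concerns queries with a cycle. These are first reduced to self-join-free queries over a larger signature. Then three different gadgets are attached to a copy of the query, and a structure assembled from twelve pieces is shown to contain no unintended match. We stay in the signature $\{R\}$. We turn $3$-coloured graphs into digraphs in such a way that $\mu$ detects exactly the triangles (Lemma~\ref{lem:triangle}). After that, one gadget built from a seven-vertex graph is enough, and unintended matches are excluded by a table with three rows.

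The other parts of the proof also become elementary. We use neither the finite duality theorem of Ne\v{s}et\v{r}il and Tardif~\cite{NT00}, nor the results on oligomorphic clones in~\cite{BKOPP19}, nor the general hardness and tractability theorems of~\cite{BSL24}. The only complexity result behind Theorem~\ref{thm:informal} is the NP-hardness of vertex cover~\cite{Karp72}. For the algebraic statement we also need the facts that define $\Delta_\mu$, the existence of the universal homogeneous tournament, and a basic preservation lemma (Lemma~\ref{lem:pres}). No result of~\cite{BS26} is assumed.

Several ideas are borrowed. Reducing from vertex cover through an odd chain of matches is the method of independent join paths~\cite{FGIM20,MG23}, which is applied to regular path queries in~\cite{AGMM25}. Strips of triangles serve as gadgets in~\cite{FGIM15,BSL24,BS26}. Our passage from triangles to an arbitrary cyclic query is close to the work of Gishboliner, Levanzov, and Shapira~\cite[Section~2]{GLS25} on undirected graphs and hypergraphs. They restrict to inputs that map to a core, join completely the parts whose edges do not matter, and reduce from the tripartite triangle problem. Cores play the same role in the self-join variations of~\cite{FGIM20,BS26}. (For forbidden undirected \emph{subgraphs} with a cycle, where cores are not always available, see~\cite{GH26}.) Our treatment of trees adapts the longest-path argument of~\cite{BS26}. What we add is a pair of gadgets small enough to check at sight, each of which yields the vertex cover reduction and the pp-construction at once, and a direct proof of disjointness.

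\section{Preliminaries}

Our terminology is that of~\cite{BSL24,BS26}. A reader who only wants Theorem~\ref{thm:informal} can go from Section~\ref{sec:queries} straight to Section~\ref{sec:triangles} and ignore all mentions of pp-constructions. All structures are countable, and maps act on tuples componentwise.

\subsection{Queries, resilience, and duals}\label{sec:queries}

A \emph{digraph} is a structure $\bA=(A;R^\bA)$ with one binary relation, whose elements are the \emph{edges}. Loops are allowed. A map $h\colon A\to B$ between digraphs $\bA$ and $\bB$ \emph{violates} an edge $e$ if $h(e)\notin R^\bB$. It is a \emph{homomorphism} if it violates no edge, and then we say that $\bA$ \emph{maps to} $\bB$. Two digraphs are \emph{incomparable} if neither maps to the other. Connectedness and \emph{cycles} refer to the underlying simple undirected graph, so a cycle has at least three vertices.

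We identify a conjunctive query with the finite digraph whose vertices are its variables and whose edges are its atoms. A digraph then satisfies a union $\mu$ of queries if and only if some query of $\mu$ maps to it. Since constant sentences are excluded, we may assume that unions are non-empty, that all atoms are $R$-atoms, and that every query has an edge and no isolated vertex. A query is minimal exactly if it is a \emph{core}, meaning that each of its endomorphisms is an automorphism. Every query is equivalent to a core~\cite{CM77}, which is connected if the query is.

A \emph{multigraph} is a finite digraph with positive integer multiplicities on its edges. Its \emph{resilience} is the least number of edges, counted with multiplicity, whose deletion makes $\mu$ false. Whether the resilience is at most a given $u$ can clearly be decided in NP. For $\mu_e$ the resilience is the number of edges, and for $\mu_\ell$ it is the number of loops. For $\mu_c$ it is the number of loops plus the sum, over all two-element sets $\{v,w\}$, of the smaller of the multiplicities of $(v,w)$ and $(w,v)$. So these three problems are in P.

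A digraph $\bB$ is a \emph{dual} of $\mu$ if the finite digraphs that map to $\bB$ are precisely those that do not satisfy $\mu$. A union of connected queries always has a dual, for instance the disjoint union of all finite digraphs (up to isomorphism) that do not satisfy it. The link to valued constraint satisfaction in~\cite{BSL24} is the following.

\begin{observation}\label{obs:dual}
If $\bB$ is a dual of $\mu$, then the resilience of a multigraph $\bA$ is the least number of edges, counted with multiplicity, that are violated by a map $A\to B$.
\end{observation}
\begin{proof}
Deleting a set of edges makes $\mu$ false if and only if the remaining digraph maps to~$\bB$.
\end{proof}

\subsection{Valued duals and pp-constructions}

A \emph{valued relation} on a set $C$ is a function $S\colon C^k\to\Q\cup\{\infty\}$, and a \emph{valued structure} is a set equipped with valued relations. An ordinary, or \emph{crisp}, relation is regarded as the function that is $0$ on its tuples and $\infty$ elsewhere. The crisp relation $\Feas(S)$ consists of the tuples where $S$ is finite, and $\Opt(S)$ of those among them where $S$ is minimal. For a digraph $\bB$, the valued structure $\bB_0^1$ has domain $B$ and one valued relation $R$, which is $0$ on edges and $1$ on all other pairs.

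We write $\overline{\Aut(\bC)}$ for the set of maps $C\to C$ that agree on each finite set with some automorphism of $\bC$. An $\omega$-categorical structure $\bC$ is a \emph{model-complete core} if all its endomorphisms lie in $\overline{\Aut(\bC)}$. Every union $\mu$ of connected queries has an $\omega$-categorical dual~\cite{CSS99,BSL24}, and up to isomorphism exactly one such dual is a model-complete core~\cite{Bod07}. It is denoted by $\bC_\mu$, and $\Delta_\mu:=(\bC_\mu)_0^1$. Both depend on $\mu$ only up to equivalence.

Let $\Gamma$ be a valued structure on $C$. The set $\langle\Gamma\rangle$ is generated from the valued relations of $\Gamma$, equality, and the empty relation by the following operations: forming sums such as $S(x,y)+S'(y,z)$, taking the infimum over some variables, adding a rational, multiplying by a non-negative rational, $\Feas$, and $\Opt$. A \emph{pp-power} of $\Gamma$ is a valued structure on some $C^d$ whose relations, read as relations on $C$, belong to $\langle\Gamma\rangle$. A \emph{fractional homomorphism} from $\Gamma$ to $\Gamma'$ is a Borel probability distribution on maps $h$ between their domains such that, for every relation symbol $S$ and tuple $t$, the expectation of $S^{\Gamma'}(h(t))$ exists and is at most $S^\Gamma(t)$. Finally, $\Gamma$ \emph{pp-constructs} $\Gamma'$ if there are fractional homomorphisms in both directions between $\Gamma'$ and a pp-power of $\Gamma$.

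Our only target is $(\{0,1\};\OIT)$, where $\OIT=\{(1,0,0),(0,1,0),(0,0,1)\}$. For this target the probabilities can be removed.

\begin{observation}\label{obs:crisp}
$\Gamma$ pp-constructs $(\{0,1\};\OIT)$ if and only if there is a crisp $T\in\langle\Gamma\rangle$ of some arity $3d$ with homomorphisms in both directions between $(C^d;T)$ and $(\{0,1\};\OIT)$.
\end{observation}
\begin{proof}
A homomorphism of crisp structures, taken with probability $1$, is a fractional homomorphism. Conversely, let $(C^d;S)$ be the pp-power in a pp-construction, and put $T:=\Feas(S)$. Each of the two fractional homomorphisms almost surely sends a given tuple of finite value to a tuple of finite value. There are only countably many tuples, so in each direction some map does this for all of them.
\end{proof}

\subsection{Fractional polymorphisms}

A Borel probability distribution $\omega$ on operations $f\colon C^n\to C$ \emph{improves} a valued relation $S$ if, for all tuples $t^1,\dots,t^n$, the expectation of $S(f(t^1,\dots,t^n))$ exists and is at most $\frac1n\sum_i S(t^i)$. It is a \emph{fractional polymorphism} of $\Gamma$ if it improves all valued relations of $\Gamma$.

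\begin{lemma}[{\cite[Lemma~6.8]{BSL24}}]\label{lem:pres}
A fractional polymorphism of a countable valued structure $\Gamma$ improves every member of $\langle\Gamma\rangle$.
\end{lemma}

In particular, a crisp relation in $\langle\Gamma\rangle$ is closed under every operation that has positive probability in some fractional polymorphism. This includes the automorphisms of $\Gamma$.

Let $\bC$ be a digraph. An operation $f\colon C^3\to C$ is \emph{canonical} with respect to $\Aut(\bC)$ if the orbits of any three $k$-tuples $t^1,t^2,t^3$ determine the orbit of $f(t^1,t^2,t^3)$. It is \emph{pseudo cyclic} with respect to $\Aut(\bC)$ if there are $e_1,e_2,e_3\in\overline{\Aut(\bC)}$ with
\[
e_1\circ f=e_2\circ f\circ\rho=e_3\circ f\circ\rho^2,
\qquad\text{where }\rho(x,y,z):=(y,z,x).
\]
A fractional polymorphism is called canonical or pseudo cyclic if it is concentrated on such operations.

\section{Disjointness of the two cases}\label{sec:disjoint}

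In this section $\mu$ is $\mu_e$, $\mu_\ell$, or $\mu_c$. Let $\bC$ be, respectively, one vertex without a loop, the digraph $(\N;\neq)$, or the universal homogeneous tournament, into which every countable tournament embeds (see~\cite{Hodges} for Fra\"iss\'e limits). In each case $\bC$ is \emph{homogeneous}: isomorphisms between finite induced subgraphs extend to automorphisms. In particular, $\bC$ is $\omega$-categorical. We use three properties.
\begin{itemize}
\item[(C1)] A countable digraph maps to $\bC$ if and only if it does not satisfy $\mu$. (For $\mu_c$, complete the digraph to a tournament.)
\item[(C2)] Every homomorphism from a finite induced subgraph of $\bC$ to $\bC$ extends to an automorphism. Indeed, it is an embedding, because identifying two vertices or adding an edge would make $\mu$ true.
\item[(C3)] If several digraphs do not satisfy $\mu$, and any two of them induce the same digraph on their common vertices, then their union does not satisfy $\mu$. (For $\mu_c$, two opposite edges would lie in one of the digraphs.)
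\end{itemize}
By (C1) and (C2), $\bC$ is a dual and a model-complete core, so $\bC=\bC_\mu$.

Call $f\colon C^3\to C$ \emph{rotational} if it is injective and, for all $s,t\in C^3$, the pair $(f(s),f(t))$ is an edge exactly when $(f(\rho s),f(\rho t))$ is.

\begin{lemma}\label{lem:disjoint}
Let $\mu\in\{\mu_\ell,\mu_c,\mu_e\}$. If a rotational operation $f$ has positive probability in a fractional polymorphism of $\Delta_\mu$, then $\Delta_\mu$ does not pp-construct $(\{0,1\};\OIT)$.
\end{lemma}
\begin{proof}
Suppose that it does. Observation~\ref{obs:crisp} gives a crisp $T\in\langle\Delta_\mu\rangle$, a homomorphism $g\colon(C^d;T)\to(\{0,1\};\OIT)$, and $a,b\in C^d$ with $(a,b,b),(b,a,b),(b,b,a)\in T$. By Lemma~\ref{lem:pres},
\[
(p_1,p_2,p_3):=\big(f(a,b,b),\,f(b,a,b),\,f(b,b,a)\big)\in T.
\]
If $a_k=b_k$, then $p_1,p_2,p_3$ have the same $k$-th entry, which we call \emph{shared}. If $a_k\neq b_k$, then by injectivity the $k$-th entry of $p_i$ does not occur in $p_j$ for $j\neq i$. Since $f$ is rotational, the entrywise correspondence between $p_i$ and $p_j$ is an isomorphism of the subgraphs that they induce in $\bC$.

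For every point $v$ of the Fano plane, form a copy $q_v$ of $p_1$ by keeping the shared vertices and renaming the others to new vertices private to $v$. List each line in some order as $(u,v,w)$. The entries of $(q_u,q_v,q_w)$ correspond bijectively to those of $(p_1,p_2,p_3)$, and we give them the corresponding edges. Two lines meet in a single point $v$. Their digraphs therefore have just the entries of $q_v$ in common, and they agree there. By (C3) and (C1), the union of the seven digraphs has a homomorphism $h$ to $\bC$.

By (C2), for each line the tuple $(h(q_u),h(q_v),h(q_w))$ is an automorphic image of $(p_1,p_2,p_3)$, and so lies in $T$. Hence $U:=\{v\mid g(h(q_v))=1\}$ meets each of the seven lines exactly once. As every point is on three lines, $3|U|=7$, which is impossible.
\end{proof}

\section{The dichotomy for digraph resilience problems}\label{sec:main}

We can now state the theorem of Bodirsky and Semani\v{s}inov\'a in full. It contains Theorem~\ref{thm:informal}.

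\begin{theorem}[\cite{BS26}]\label{thm:main}
Let $\mu$ be a union of conjunctive queries over $\{R\}$. Its resilience problem is in P if $\mu$ is equivalent to $\mu_\ell$, $\mu_c$, or $\mu_e$, and is NP-complete otherwise. If the queries of $\mu$ are connected, then exactly one of the following holds.
\begin{enumerate}
\item $\mu$ is equivalent to $\mu_\ell$, $\mu_c$, or $\mu_e$, its resilience problem is in P, and $\Delta_\mu$ has a fractional polymorphism that is canonical and pseudo cyclic with respect to $\Aut(\bC_\mu)$.
\item $\Delta_\mu$ pp-constructs $(\{0,1\};\OIT)$, and the resilience problem for $\mu$ is NP-complete.
\end{enumerate}
\end{theorem}

\begin{remark}
If the queries of $\mu$ are minimal and pairwise incomparable, then `equivalent' in item~1 means `equal' up to the names of variables. Indeed, let $\mu$ be equivalent to a core $\nu$. Some query of $\mu$ maps to $\nu$, and $\nu$ maps to every query of $\mu$. So $\mu$ has only one query, and it is isomorphic to $\nu$. The statement in~\cite{BS26} has `equal', and its hypothesis `pairwise non-equivalent' is used there in the sense of `pairwise incomparable'. The union $\mu_\ell\vee\mu_e$ shows that it has to be read in this way.
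\end{remark}

The plan is as follows. The next lemma deals with the three easy queries. Any other union of pairwise incomparable connected cores contains a query with a cycle or an orientation of a tree, and Section~\ref{sec:hard} gives a gadget for each of these cases. Disconnected queries are treated at the end.

As in~\cite{BS26}, which builds here on~\cite{Knaeuer,Sem25}, the operations for $\mu_c$ are embeddings of tournaments defined on $C^3$. We choose these tournaments so that no case distinction is needed.

\begin{lemma}\label{lem:easy}
For $\mu\in\{\mu_\ell,\mu_c,\mu_e\}$, the valued structure $\Delta_\mu$ has a ternary fractional polymorphism that is canonical and pseudo cyclic with respect to $\Aut(\bC_\mu)$, and it does not pp-construct $(\{0,1\};\OIT)$.
\end{lemma}
\begin{proof}
Let $\bC=\bC_\mu$. We first find rotational operations $f_1,f_2,f_3$ such that, for $s,t\in C^3$,
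\begin{itemize}
\item[(i)] the orbits of the three pairs $(s_i,t_i)$ determine whether $(f_j(s),f_j(t))$ is an edge;
\item[(ii)] $|\{j\mid (f_j(s),f_j(t))\in R^\bC\}|\ \geq\ |\{i\mid (s_i,t_i)\in R^\bC\}|$.
\end{itemize}
For $\mu_e$ and $\mu_\ell$, any injections will do.

For $\mu_c$, let $\sigma(s,t)$ be the vector whose $i$-th entry is $1$ if $(s_i,t_i)$ is an edge, $-1$ if $(t_i,s_i)$ is an edge, and $0$ if $s_i=t_i$. Partition the non-zero vectors of $\{-1,0,1\}^3$ into the classes $\{\pm v,\pm\rho v,\pm\rho^2v\}$. Pick one $v$ from each class, obtain $\hat v$ from it by changing every $0$ to $1$, and set $F(\pm\rho^iv):=\pm\hat v$. This is well defined, because $\rho^iv=-v$, applied three times, would give $v=-v$. For every non-zero vector $w$ we have $F(\rho w)=F(w)$ and $F(-w)=-F(w)$. Moreover, $F(w)$ has at least as many entries $1$ as $w$, since it arises from a rotation of $w$ by filling in the zeros. For each $j$, the pairs $(s,t)$ with $s\neq t$ and $F(\sigma(s,t))_j=1$ thus form a tournament on $C^3$ that has $\rho$ as an automorphism. Embeddings $f_j$ of these tournaments into $\bC$ are as required.

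Let $\omega$ choose $f_j$ for a uniformly random $j$. By (ii), $\omega$ is a fractional polymorphism of $\Delta_\mu$, so Lemma~\ref{lem:disjoint} excludes the pp-construction. By homogeneity, the orbit of a tuple is determined by the equalities and edges among its entries. Hence injectivity and (i) make each $f_j$ canonical.

Finally, $f_j$, $f_j\circ\rho$, and $f_j\circ\rho^2$ are embeddings into $\bC$ of one and the same digraph on $C^3$. Glue three copies of $\bC$ along these embeddings. By (C3) and (C1), the result has a homomorphism to $\bC$. Its restrictions $e_1,e_2,e_3$ to the three copies lie in $\overline{\Aut(\bC)}$ by (C2), and they witness that $f_j$ is pseudo cyclic.
\end{proof}

\section{Cyclic queries and triangles}\label{sec:triangles}

In this section $\mu$ is a union of pairwise incomparable cores, and $\bH$ is a query of $\mu$ that contains a cycle. Write the cycle as $x,y,z,\dots,w$, where $(x,y)$ is an edge of $\bH$ and possibly $z=w$. Partition the vertex set $H$ into
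\[
H_1:=\{x\},\qquad H_2:=\{y\},\qquad H_0:=H\setminus\{x,y\},
\]
with indices read modulo $3$. We designate three edges of $\bH$ as \emph{links}: the edge $(x,y)$, one edge between $y$ and $z$, and one edge between $w$ and $x$. Any two parts are joined by exactly one link.

A \emph{coloured graph} is a finite simple undirected graph on a set of integers in which adjacent vertices have different residues modulo $3$.

\begin{definition}
For a coloured graph $G$, the digraph $\bH[G]$ has the vertices $(v,s)$ with $s\in V(G)$ and $v\in H_s$. It has an edge from $(u,s)$ to $(v,t)$ if $(u,v)$ is an edge of $\bH$ and both of the following hold:
\begin{itemize}
\item if $(u,v)$ is a link, then $st\in E(G)$;
\item if $u,v\in H_0$, then $s=t$.
\end{itemize}
\end{definition}

Each edge $st$ of $G$ gives rise to exactly one edge of $\bH[G]$ over a link, which we denote by $[st]$. The other edges of $\bH[G]$ depend only on $V(G)$. The next observation is immediate from the definition.

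\begin{observation}\label{obs:maps}
Let $G$ and $G'$ be coloured graphs, and let $\varphi\colon V(G)\to V(G')$ preserve residues modulo $3$. Then the map $(v,s)\mapsto(v,\varphi(s))$ from $\bH[G]$ to $\bH[G']$ violates only the edges $[st]$ with $\varphi(s)\varphi(t)\notin E(G')$.
\end{observation}

\begin{lemma}\label{lem:triangle}
$\bH[G]$ satisfies $\mu$ if and only if $G$ contains a triangle.
\end{lemma}
\begin{proof}
A triangle has one vertex $s_i$ of each residue $i$, and sending $v\in H_i$ to $(v,s_i)$ is a homomorphism from $\bH$ to $\bH[G]$.

Conversely, let $g$ be a homomorphism from a query of $\mu$ to $\bH[G]$. The projection $\pi\colon\bH[G]\to\bH$ is a homomorphism, so by incomparability this query is $\bH$. Since $\bH$ is a core, $\pi\circ g$ is an automorphism, and the homomorphism $g\circ(\pi\circ g)^{-1}$ has the form $v\mapsto(v,s_v)$. The path $z,\dots,w$ lies in $H_0$, so $s_z=s_w$. The three links now show that $s_x,s_y,s_z$ form a triangle.
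\end{proof}

\section{Hardness proofs}\label{sec:hard}

Let $\bB$ be any dual of $\mu$. A \emph{gadget} is a finite digraph whose edges are divided into \emph{soft} and \emph{hard} ones, together with two ordered \emph{terminal pairs} made of four distinct vertices. For $p,q\in B^2$, consider the maps from the gadget to $\bB$ that violate no hard edge and send the first terminal pair to $p$ and the second to $q$. Let $N(p,q)$ be the least number of soft edges violated by such a map, or $\infty$ if there is no such map.

\begin{definition}
A gadget is a \emph{NAND gadget} for $\bB$ if there are $m\in\N$, $a\in R^\bB$, and $b\in B^2$ such that
\begin{itemize}
\item[(N1)] $N(p,q)\geq m$ for all $p,q\in B^2$, and $N(p,q)>m$ if both $p$ and $q$ are edges;
\item[(N2)] $N(a,b)=N(b,a)=N(b,b)=m$.
\end{itemize}
\end{definition}

The same two pairs $a$ and $b$ have to serve in all three equalities of (N2). This is what turns the usual reduction from vertex cover into a pp-construction.

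\begin{lemma}\label{lem:nand}
If a dual $\bB$ of $\mu$ has a NAND gadget, then the resilience problem for $\mu$ is NP-hard and $\bB_0^1$ pp-constructs $(\{0,1\};\OIT)$.
\end{lemma}
\begin{proof}
Let $(V,E)$ be a graph, let $c\leq|V|$, and put $u:=m|E|+c$. Build a multigraph from disjoint edges $e_v$ for $v\in V$ and, for each $vw\in E$, a copy of the gadget with terminal pairs $e_v$ and $e_w$. Hard edges get multiplicity $u+1$ and all other edges multiplicity $1$; multiplicities of coinciding edges are added. We claim that the resilience is at most $u$ if and only if $(V,E)$ has a vertex cover of size at most $c$. We use Observation~\ref{obs:dual}.

Given such a cover, send $e_v$ to $b$ if $v$ is in the cover and to $a$ otherwise. By (N2), this extends to a map that violates at most $u$ edges. Conversely, a map that violates at most $u$ edges violates no hard edge. Let $U$ contain each $v$ for which $e_v$ is violated, and one endpoint of each edge of $E$ whose gadget has more than $m$ violated edges. By (N1), $U$ is a vertex cover and $m|E|+|U|\leq u$. This proves the claim, and with it NP-hardness.

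For the pp-construction, note that $\Opt(R)=R^\bB$, as $\bB$ has an edge. Summing $R$ over the soft edges and $\Opt(R)$ over the hard edges, and minimising over the non-terminal vertices, shows that $N\in\langle\bB_0^1\rangle$. So $\langle\bB_0^1\rangle$ also contains
\[
\Phi(p_1,p_2,p_3):=\sum_{i=1}^3R(p_i)+\sum_{1\leq i<j\leq3}\Opt(N)(p_i,p_j)\qquad(p_1,p_2,p_3\in B^2).
\]
The minimum of $N$ is $m$. By (N1), if $\Phi$ is finite then at most one $p_i$ is an edge. Hence $\Phi\geq2$, and equality forces exactly one $p_i$ to be an edge. By (N2), equality holds at $(a,b,b)$, $(b,a,b)$, and $(b,b,a)$. Thus the indicator function of $R^\bB$ is a homomorphism from $(B^2;\Opt(\Phi))$ to $(\{0,1\};\OIT)$, and $1\mapsto a$, $0\mapsto b$ is a homomorphism in the other direction. Observation~\ref{obs:crisp} applies.
\end{proof}

\subsection{Hardness for queries with cycles}

\begin{lemma}\label{lem:cycle}
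Let $\mu$ be a union of pairwise incomparable cores, one of which contains a cycle. Then every dual $\bB$ of $\mu$ has a NAND gadget.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=1.3cm]
\foreach \i/\h in {1/0,2/1,3/0,4/1,5/0,6/1,7/0}
  \node[circle,draw,inner sep=2pt] (v\i) at (\i,\h) {\small $\i$};
\draw[very thick] (v1)--(v3) (v3)--(v5) (v2)--(v4) (v4)--(v6) (v6)--(v7);
\draw[dashed] (v2)--(v3) (v3)--(v4) (v4)--(v5) (v5)--(v6);
\draw[dotted,thick] (v1)--(v2) (v5)--(v7);
\end{tikzpicture}
\caption{The graph $S$, with hard edges solid and soft edges dashed. The dotted pairs give the terminals.}
\label{fig:strip}
\end{figure}

\begin{proof}
We use the notation of Section~\ref{sec:triangles}. Let $S$ be the coloured graph on $\{1,\dots,7\}$ with the \emph{hard} edges $13,24,35,46,67$ and the \emph{soft} edges $23,34,45,56$; see Figure~\ref{fig:strip}. The gadget is $\bH[S]$. Its soft edges are $[23],[34],[45],[56]$, and all its other edges are hard. Its terminal pairs are
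\[
[12]=\big((x,1),(y,2)\big)\qquad\text{and}\qquad[57]=\big((x,7),(y,5)\big),
\]
the two edges that would appear if $12$ and $57$ were added to $S$. We take $m=2$.

\emph{Proof of (N1).} Let $h$ be a map from $\bH[S]$ to $\bB$ that violates no hard edge. Let $G$ be the graph on $\{1,\dots,7\}$ formed by those $st\in E(S)\cup\{12,57\}$ for which $h([st])$ is an edge of $\bB$. Then $h$ is a homomorphism from $\bH[G]$ to $\bB$, so $G$ is triangle-free by Lemma~\ref{lem:triangle}. Any two consecutive members of the list
\[
12,\quad23,\quad34,\quad45,\quad56,\quad57
\]
form a triangle with a hard edge, so they are not both in $G$. Hence $G$ misses one of $23,34$ and one of $45,56$, and $h$ violates at least two soft edges. If $G$ contains $12$ and $57$, then it misses $23$, $56$, and one of $34,45$, and $h$ violates at least three.

\emph{Proof of (N2).} Let $W$ be the coloured graph on $\{0,\dots,7\}$ in which $s$ and $t$ are adjacent if $|s-t|\in\{1,4,7\}$ (the Wagner graph). It is triangle-free, since the sum of two numbers congruent to $1$ modulo $3$ is not congruent to $1$. By Lemma~\ref{lem:triangle} there is a homomorphism $g\colon\bH[W]\to\bB$. Put
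\[
a:=\big(g(x,4),g(y,5)\big)\in R^\bB\qquad\text{and}\qquad b:=\big(g(x,7),g(y,2)\big).
\]
Each row of the following table is a residue-preserving map $\varphi\colon V(S)\to V(W)$.
\[
\begin{array}{ccccccc|c|c}
1&2&3&4&5&6&7&\text{edges of $S$ sent to non-edges}&\text{terminal values}\\\hline
4&5&3&4&2&3&7&23,\ 45&(a,b)\\
7&2&6&1&5&0&4&34,\ 56&(b,a)\\
7&2&6&1&2&0&7&34,\ 56&(b,b)
\end{array}
\]
By Observation~\ref{obs:maps}, the map $(v,s)\mapsto g(v,\varphi(s))$ violates no hard edge and at most two soft edges. It sends the terminal pairs to the values in the last column.
\end{proof}

\subsection{Hardness for queries that are trees}

\begin{lemma}\label{lem:tree}
Let $\mu$ be a union of queries, one of which is an orientation of a tree. If $\mu$ is not equivalent to $\mu_e$, then every dual $\bB$ of $\mu$ has a NAND gadget.
\end{lemma}
\begin{proof}
An orientation of a tree maps to a long enough directed path, so some directed path satisfies $\mu$. A single edge does not, since otherwise $\mu$ would be equivalent to $\mu_e$. Hence there is $k\geq1$ such that $\bB$ has a directed walk $c_0,c_1,\dots,c_k$ of length $k$, but none of length $k+1$.

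The gadget has terminal pairs $(x,y)$ and $(x',y')$, a further vertex $z$, and the two soft edges $(z,x)$ and $(x,x')$. In addition, each of $y$, $y'$, and $x'$ starts a directed path of $k-1$ hard edges through new vertices. We take $m=1$, $a:=(c_0,c_1)$, and $b:=(c_1,c_1)$.

\emph{Proof of (N1).} Let $h$ violate no hard edge. The soft edges and the path from $x'$ form a directed path of length $k+1$, so $h$ violates a soft edge. If both terminal pairs are sent to edges, then $h(x)$ and $h(x')$ start directed walks of length $k$. Neither of them can then have an incoming edge, so $h$ violates both soft edges.

\emph{Proof of (N2).} Both $c_0$ and $c_1$ start directed walks of length $k-1$, and we map the hard paths along these. Send $z$ to $c_0$. For the terminal values $(b,a)$ and $(b,b)$ the edge $(z,x)$ is not violated, and for $(a,b)$ the edge $(x,x')$ is not violated.
\end{proof}

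\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu$ is equivalent to $\mu_\ell$, $\mu_c$, or $\mu_e$, then its resilience problem is in P by Section~\ref{sec:queries}, and Lemma~\ref{lem:easy} shows that item~1 holds and item~2 fails. From now on, let $\mu$ be equivalent to none of the three, so that item~1 fails.

\emph{Connected queries.} Suppose that all queries of $\mu$ are connected. Replace each by its core, and repeatedly discard a query to which another one maps. This yields an equivalent union of pairwise incomparable connected cores.

Consider a connected core that has no cycle and is not an orientation of a tree. If it has a loop, it retracts onto the loop and so is $\mu_\ell$. Otherwise it has two opposite edges; being bipartite, it retracts onto them and so is $\mu_c$. A union of such queries is equivalent to $\mu_\ell$ or $\mu_c$. Hence some query of $\mu$ has a cycle or is an orientation of a tree. By Lemma~\ref{lem:cycle} or Lemma~\ref{lem:tree}, every dual of $\mu$ has a NAND gadget. Lemma~\ref{lem:nand} gives NP-completeness and, applied to $\bC_\mu$, item~2.

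\emph{Arbitrary queries.} It remains to prove NP-hardness in general. We use the padding idea of~\cite[Lemma~8.5]{BSL24}. A query is the conjunction of its connected components. By distributivity, $\mu$ is therefore equivalent to a conjunction $\mu_1\wedge\dots\wedge\mu_r$ of unions of connected queries. Choose $r$ minimal, so that no $\mu_j$ implies another $\mu_i$. The case $r=1$ has been treated, so let $r\geq2$. Since $\mu_\ell$ implies $\mu_c$ and $\mu_c$ implies $\mu_e$, at most one $\mu_i$ is equivalent to one of these three. We may thus assume that the resilience problem for $\mu_1$ is NP-hard. For each $j\geq2$, fix a finite digraph $\bA_j$ that satisfies $\mu_j$ but not $\mu_1$.

Let $(\bA,u)$ be an instance for $\mu_1$, where without loss of generality $u$ is at most the total multiplicity of the edges of $\bA$. Add disjoint copies of $\bA_2,\dots,\bA_r$ in which every edge has multiplicity $u+1$. After any $u$ or fewer deletions, $\mu_2,\dots,\mu_r$ still hold, so $\mu$ is false exactly if $\mu_1$ is. The queries of $\mu_1$ are connected and map to no $\bA_j$, so this happens exactly if $\mu_1$ is false in what remains of $\bA$. This is a polynomial-time reduction from the resilience problem for $\mu_1$ to that for $\mu$.
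\end{proof}

\end{document}
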